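# On Impressions and Local Connectivity of Attracting Basins of Polynomial Sequences

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Loops and the Twist of Rays
3. Separation of Prime Ends
4. Most Impressions are Points
5. A Basin which is not Locally Connected

A. Classical Facts
B. References

**Abstract.** By a theorem of Roesch and Yin, bounded attracting Fatou components of a polynomial are Jordan domains. We decide whether this remains true when the polynomial may change from one step to the next, with no assumption on the critical orbits. It does not: a summable perturbation of a cubic polynomial can make the boundary of a superattracting basin non-locally connected.

A large part of the conclusion survives nevertheless. For every bounded sequence of polynomials, the conformal map from a uniformly attracting basin onto the disk is Hölder continuous, with uniform constants. Hence different prime ends have disjoint impressions, and the basin is never a Lake of Wada. Outside a set of prime ends of Hausdorff dimension less than one, the impressions are points at which the boundary is locally connected.

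## 1. Introduction

Roesch and Yin [RY] proved that every bounded attracting or parabolic Fatou component of a polynomial is a Jordan domain, however complicated the rest of the Julia set may be. Their proof uses puzzles made of periodic rays, together with a study of recurrent critical orbits.

Neither tool is available in *non-autonomous* iteration, where one studies compositions $f_{N-1}\circ\dots\circ f_0$ of a sequence of polynomials. This setting goes back to Fornæss and Sibony [FS]; it contains random iteration and the fiberwise dynamics of skew products. Jordan curve theorems are known under expansion hypotheses: see Brück [Br] for small perturbations of $z^2$ and Sumi [Su] for semi-hyperbolic semigroups. We are not aware of a published result on the topology of these basins that allows arbitrary critical orbits.

Two questions arise. Does the Roesch–Yin theorem hold for sequences? If not, can a basin be a *Lake of Wada*, that is, one of three disjoint domains with the same boundary? We answer both in the negative. For a single rational map, the second question is due to Fatou (see [MRW]) and is tied to Makienko's conjecture [CMMR]; we make no claim about that case.

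Fix $d\ge2$, $M\ge1$ and $0<\lambda<1$. Let $\mathcal P$ be the set of polynomials $f$ of degree between $2$ and $d$ such that

- all coefficients have modulus at most $M$, and the leading one has modulus at least $1/M$;
- $f(0)=0$ and $|f'(0)|\le\lambda$.

A constant is called *uniform* if it depends only on $d,M,\lambda$. For a sequence $(f_n)_{n\ge0}$ in $\mathcal P$, write $f_{n,N}=f_{n+N-1}\circ\dots\circ f_n$. The *basin* $U_n$ is the component containing $0$ of
$$\{z\in\mathbb C: f_{n,N}(z)\to0\text{ as }N\to\infty\}.$$
It is a bounded simply connected domain. Let $\varphi_n:\mathbb D\to U_n$ be conformal with $\varphi_n(0)=0$ and $\varphi_n'(0)>0$, and put $\psi_n=\varphi_n^{-1}$. The *impression* $X_n(\zeta)$ of $\zeta\in\partial\mathbb D$ is the set of all limits of $\varphi_n(\zeta_k)$ with $\zeta_k\to\zeta$. It is a continuum, and the impressions cover $\partial U_n$.

**Theorem 1.1 (Prime Ends are Separated).**
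*There are uniform constants $C$ and $0<\alpha\le1$ such that*
$$|\psi_n(z)-\psi_n(z')|\le C|z-z'|^\alpha\qquad(z,z'\in U_n).$$
*In particular, the impressions of $U_n$ are pairwise disjoint. Moreover, $U_n$ is not a Lake of Wada.*

**Theorem 1.2 (Most Impressions are Points).**
*There is a uniform $s<1$ such that the set of $\zeta$ for which $X_n(\zeta)$ is not a point has Hausdorff dimension at most $s$. For every other $\zeta$, the boundary $\partial U_n$ is locally connected at the point $X_n(\zeta)$.*

**Theorem 1.3 (Failure of the Jordan Property).**
*There are $a_n\in\mathbb C$ with $\sum|a_n-1|\le1/10$ such that, for*
$$f_n(z)=(2z^2-z^3)/a_n,$$
*the boundary of $U_0$ is not locally connected.*

In Theorems 1.1 and 1.2 the Julia sets need not be connected, and critical points may lie on $\partial U_n$ or arbitrarily close to it on either side. For constant sequences, the point of Theorem 1.1 is that the estimate does not deteriorate at bifurcations.

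The main argument is elementary. Two rays of the basin, stopped when they first reach a convex set, can be closed up to a Jordan curve. A polynomial has no poles inside this curve, so the argument principle gives an inequality with a definite sign. In Section 2 we take the convex set to be a line and find that rays cannot wind far around the origin. In Section 3 we take it to be a small disk and obtain Theorem 1.1.

Section 4 adds an area count for inverse branches, in the manner of Lyubich [Ly]. Section 5 contains the example and is independent of Sections 3 and 4. The idea of destroying local connectivity by repeated parabolic perturbations is due to Douady and Sørensen [So]. Non-autonomous parabolic perturbations were used in [ABDPR] to produce wandering domains, and Du [Du] has recently used parabolic passages to obtain a non-locally connected boundary of a bounded Fatou component in $\mathbb C^2$. The classical facts we need are stated in the appendix.

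## 2. Loops and the Twist of Rays

There are uniform radii $r_0\le1\le R_0$ such that every $f\in\mathcal P$ satisfies $|f(z)|\le\frac{1+\lambda}2|z|$ for $|z|\le r_0$, and $|f(z)|\ge2|z|$ for $|z|\ge R_0$. Hence $U_n$ is open and
$$D(0,r_0)\subset U_n\subset D(0,R_0),\qquad r_0\le\varphi_n'(0)\le R_0 .$$
By the maximum principle, $U_n$ is simply connected. It is a component of $f_n^{-1}(U_{n+1})$, so
$$B_{n,N}=\psi_{n+N}\circ f_{n,N}\circ\varphi_n$$
is a Blaschke product of degree at most $d^N$. It fixes $0$, and $|B_{n,N}'(0)|\le\lambda^NR_0/r_0$. We fix a uniform $m$ with $\lambda^mR_0/r_0\le1/2$.

For $a\in\mathbb D$ write
$$\beta_a(\zeta)=\frac{\zeta-a}{1-\bar a\zeta},\qquad P_a(t)=\frac{1-|a|^2}{|e^{it}-a|^2}=\frac{d}{dt}\arg\beta_a(e^{it}).$$
Zeros are always listed with multiplicity. A finite Blaschke product $B$ satisfies $|B'(e^{it})|=\sum_aP_a(t)$, summed over its zeros.

**Lemma 2.1 (Zeros and Expansion).**
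*The map $B_{n,m}$ has at least two zeros of modulus at most $\rho:=2^{-1/d^m}$. For every $j\ge1$, we have $|B_{n,jm}'|\ge(5/4)^j$ on $\partial\mathbb D$.*

*Proof.* One zero of $B_{n,m}$ is $0$. The others satisfy $\prod|a|=|B_{n,m}'(0)|\le1/2$, which gives the first claim. On the circle,
$$|B_{n,m}'|\ge1+\tfrac12\sum(1-|a|)\ge1+\tfrac12\Big(1-\prod|a|\Big)\ge\tfrac54 .$$
Now use the chain rule. ∎

We pass to logarithmic coordinates. On $H=\{\operatorname{Re}w<0\}$ put
$$\Phi_n(w)=w+\log\frac{\varphi_n(e^w)}{e^w},$$
where $\log(\varphi_n(\zeta)/\zeta)$ is real at $\zeta=0$. This is a conformal map onto $\exp^{-1}(U_n)$ which commutes with translation by $2\pi i$. The image of a horizontal half-line in $H$ coming from $-\infty$ is called a *ray*; the imaginary part of the half-line is its *height*.

Let $u_n(\zeta)=\operatorname{Im}\log(\varphi_n(\zeta)/\zeta)$, so that
$$\operatorname{Im}\Phi_n(w)=\operatorname{Im}w+u_n(e^w).$$

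**Definition 2.2 (Twist).**
For $0<r<1$, the *twist* $S_n(r)$ is the oscillation of $u_n$ on $\{|\zeta|\le r\}$.

By (A.2), $\sup_nS_n(r)$ is finite for each $r$. We shall show that it is bounded independently of $r$.

Fix $n$ and $N$, and abbreviate
$$\Phi=\Phi_n,\qquad B=B_{n,N},\qquad E=f_{n,N}\circ\exp .$$
Consider $w_1,w_2\in H$ with imaginary parts $t_1<t_2$, and let $\sigma$ be the straight segment from $\Phi(w_2)$ to $\Phi(w_1)$. Assume that

- $\sigma$ meets the rays ending at $\Phi(w_1)$ and $\Phi(w_2)$ only at these two points;
- $E$ has no zero on $\sigma$, and $B\circ\exp$ has no zero at height $t_1$ or $t_2$.

For large $T$, let $\Gamma$ be the path with three sides
$$w_1\ \to\ -T+it_1\ \to\ -T+it_2\ \to\ w_2 .$$
Then $\Phi(\Gamma)$ followed by $\sigma$ is a Jordan curve, which we call the *loop*. The unbounded connected set $\Phi(\{\operatorname{Re}w<-T\})$ avoids the loop and borders it on the left. So the loop runs clockwise, and points immediately to the right of $\Gamma$ are mapped inside it.

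For a zero $a$ of $B$, a *lift* is a point $w$ with $e^w=a$. Let $\nu(a)$ be the number of lifts which $\Phi$ maps inside the loop. Writing $\Delta$ for the increment along a path, define the *contribution*
$$\kappa(a)=\Delta_\Gamma\arg\beta_a(e^w)+2\pi\nu(a).$$
In particular, $\kappa(0)=t_2-t_1$.

**Lemma 2.3 (Loop Inequality).**
*If $|e^{w_1}|,|e^{w_2}|\le r$, then*
$$\sum_{a}\kappa(a)\le S_{n+N}(r)+|\Delta_\sigma\arg E| .$$

*Proof.* The function $E$ is entire, and $E(\Phi(w))=\varphi_{n+N}(B(e^w))$. So $E$ has at least $\sum\nu(a)$ zeros inside the loop. By the argument principle,
$$\Delta_\Gamma\arg B(e^w)+\Delta_\Gamma\,u_{n+N}(B(e^w))+\Delta_\sigma\arg E\le-2\pi\sum_a\nu(a).$$
The Schwarz lemma gives $|B(e^{w_i})|\le r$, so the middle term has modulus at most $S_{n+N}(r)$. ∎

*Remark.* Let $a\ne0$. The increment of $\arg\beta_a(e^w)$ along the vertical side of $\Gamma$ tends to $0$ as $T\to\infty$. Each horizontal side is mapped by $\beta_a\circ\exp$ to a hyperbolic geodesic segment, so its increment has modulus less than $\pi$. Thus $\kappa(a)\ge-2\pi-1$ for large $T$.

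**Proposition 2.4 (The Twist is Bounded).**
*There is a uniform constant $S_*$ with $S_n(r)\le S_*$ for all $n$ and $r$.*

*Proof.* We take $N=m$; the constants $C_i$ below are uniform. Write $S=S_n(r)=S^++S^-$, where $S^\pm\ge0$ is the maximum of $\pm u_n$ on $\{|\zeta|\le r\}$. Suppose $S>8\pi$. Choose a horizontal line $\ell=\{\operatorname{Im}=y\}$ without zeros of $E$.

Take a point $w$ with $|e^w|\le r$ and $u_n(e^w)=S^+$, and translate it by a multiple of $2\pi i$ to a height in $(y-S^+,y)$. The ray ending at its image starts below $\ell$ and ends above $\ell$. In the same way, the minimum of $u_n$ gives rays crossing $\ell$ at heights in $(y,y+S^-)$, spaced $2\pi$ apart.

Two of all these heights differ by at least $S-6\pi$. To see this, use both intervals if both are longer than $2\pi$, and only the longer one otherwise. After a small perturbation we have heights with
$$t_2-t_1>S-8\pi$$
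which avoid the zeros of $B\circ\exp$, and whose rays meet $\ell$ within $\Phi(\{\operatorname{Re}w\le\log r\})$. Let $\Phi(w_1)$ and $\Phi(w_2)$ be the first points of these rays on $\ell$. They define a loop with $\sigma\subset\ell$.

The set $\exp(\sigma)$ is a straight segment, and $f_{n,m}$ has at most $d^m$ linear factors. Hence $|\Delta_\sigma\arg E|\le\pi d^m$.

Let $a$ be a zero of $B$ with $0<|a|\le\rho$, and put $C_1=\log\frac{1+\rho}{1-\rho}$. Consider a lift of $a$ whose height lies in $(t_1,t_2)$ and differs from $y$ by more than $C_1$. Join it horizontally to the vertical side of $\Gamma$. By (A.2), the image of this segment misses $\ell$, so the lift is mapped inside the loop. Thus $2\pi\nu(a)\ge t_2-t_1-2C_1-4\pi$, and
$$\kappa(a)\ge t_2-t_1-C_2 .$$
This also holds for $a=0$, so by Lemma 2.1 it holds for at least two zeros. Each other zero contributes at least $-2\pi-1$.

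Lemma 2.3 now gives
$$2S_n(r)\le S_{n+m}(r)+C_3 .$$
With $C_3\ge16\pi$, this is also true when $S\le8\pi$. Taking the supremum over $n$, which is finite, we get $\sup_nS_n(r)\le C_3$. ∎

## 3. Separation of Prime Ends

We now stop two rays at a small disk. The difficulty is that zeros of $B$ may lie arbitrarily close to the circle. Their number can grow faster than the expansion in Lemma 2.1, so we can no longer afford a bounded loss for each of them.

**Proposition 3.1 (Rays Meeting a Small Disk).**
*There are uniform constants $0<c<1$, $K$ and $j_0$ with the following property. Let $j\ge j_0$, and let $Q$ be an open disk of radius $c^j$ centered at a logarithm of a point $p\in\partial U_n$. If $\Phi_n(w),\Phi_n(w')\in Q$, then*
$$|w-w'|\le(K+2)(4/5)^j .$$

*Proof.* Put
$$K=4(S_*+5),\qquad N=jm,\qquad D=d^N,\qquad\varepsilon=K(4/5)^j .$$
We assume $j$ is large, so that $D$ is large and $1/D\le\varepsilon\le1$.

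Let $L\ge1$ be a common Lipschitz constant for $\mathcal P$ on $D(0,R_0+1)$. Choose $c$ so small that for all $j\ge1$
$$\eta:=2R_0L^Nc^j\le r_0D^{-24}/16 .$$
Then $E(\overline Q)$ lies within distance $\eta$ of the point $f_{n,N}(p)\in\partial U_{n+N}$, which has modulus at least $r_0$. So $E$ has no zero on $\overline Q$, and its argument varies there by less than $\pi$.

By (A.1), $|B(e^w)|\ge1-D^{-12}$ whenever $\Phi(w)\in\overline Q$. Hence, for every zero $a$ of $B$,
$$\Phi(w)\in\overline Q\quad\Longrightarrow\quad|\beta_a(e^w)|\ge1-D^{-12}.\tag{3.1}$$
For $a=0$ this gives $|\operatorname{Re}w|\le2D^{-12}$. It therefore suffices to show that the heights of two rays meeting $Q$ differ by at most $\varepsilon$.

Suppose that rays of heights $t_1,t_2$ meet $Q$ and that $t_2-t_1>\varepsilon$. We may assume that these heights avoid the zeros of $B\circ\exp$. Let $\Phi(w_1)$ and $\Phi(w_2)$ be the first points of the rays in $\overline Q$. They define a loop with $\sigma\subset\overline Q$, and Lemma 2.3 and Proposition 2.4 give
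$$\sum_a\kappa(a)\le S_*+\pi.\tag{3.2}$$
Call a zero *inner* if $|a|\le1-D^{-10}$, and *outer* otherwise.

*Inner zeros.* Extend both horizontal sides of $\Gamma$ to the imaginary axis. By (3.1), each added piece has length at most $D^{-12}$ in the coordinate $\zeta=e^w$. On these pieces
$$|\beta_a'/\beta_a|\le2/|\zeta-a|\le4D^{10}.$$
So the extension changes the increment of $\arg\beta_a(e^w)$ by at most $8D^{-2}$.

Let $k$ be the number of lifts of $a$ with height in $(t_1,t_2)$. By the argument principle for a rectangle, the increment along the extended path is $\int_{t_1}^{t_2}P_a-2\pi k$. Join each of the $k$ lifts horizontally to the vertical side of $\Gamma$. By (3.1) for the zero at the origin, the images of these segments miss $\overline Q$. Thus $\nu(a)\ge k$, and
$$\kappa(a)\ge\int_{t_1}^{t_2}P_a(t)\,dt-8D^{-2}.\tag{3.3}$$

*Outer zeros.* Consider the hyperbolic disk
$$V_a=\{|\beta_a|<1-D^{-2}\}.$$
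It lies within Euclidean distance $2D^{-8}$ of $a$. Each component of $\exp^{-1}(V_a)$ therefore has diameter less than $1/D<t_2-t_1$, and meets at most one side of $\Gamma$. By (3.1), its image under $\Phi$ misses $\overline Q$.

We treat the two horizontal sides separately. If a side misses $\exp^{-1}(V_a)$, its increment of $\arg\beta_a(e^w)$ is $O(D^{-2})$ by Fact A.2.

Otherwise the side crosses a component $V$ of $\exp^{-1}(V_a)$ completely, because neither endpoint lies in $V$. It cuts $V$ into two parts, and the part on its right is mapped inside the loop. If the lift of $a$ in $V$ is on the left, the increment along the side is non-negative by Fact A.2. If it is on the right, the increment exceeds $-\pi$, and this lift adds $2\pi$ to $\kappa(a)$ through $\nu(a)$.

The two sides use different lifts. So for large $T$, with an absolute constant $C_0$,
$$\kappa(a)\ge-C_0D^{-2}.\tag{3.4}$$

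*Summation.* There are at most $D$ zeros. For large $j$, (3.3) and (3.4) give
$$\sum_a\kappa(a)\ge\int_{t_1}^{t_1+\varepsilon}\sum_{a\text{ inner}}P_a(t)\,dt-1 .$$
Discard those $t$ which are within $D^{-3}$, modulo $2\pi$, of the argument of an outer zero. They have measure at most $2D^{-2}\le\varepsilon/2$.

For the remaining $t$, every outer zero satisfies $|e^{it}-a|\ge D^{-3}/2$, hence $P_a(t)\le8D^{-4}$. By Lemma 2.1,
$$\sum_{a\text{ inner}}P_a(t)\ge(5/4)^j-8D^{-3}\ge\tfrac12(5/4)^j .$$
Therefore $\sum\kappa(a)\ge K/4-1=S_*+4$. This contradicts (3.2). ∎

**Corollary 3.2 (Extension to the Boundary).**
*The Hölder estimate of Theorem 1.1 holds. The function $\Lambda_n(z)=\log(z/\psi_n(z))$, chosen real at $0$, extends continuously to $\overline{U_n}$, with a uniform modulus of continuity on $\partial U_n$.*

*Proof.* Let $z,z'\in U_n$, with $\delta=|z-z'|$ small. If $\operatorname{dist}(z,\partial U_n)\ge\sqrt\delta$, Cauchy's estimate gives $|\psi_n(z)-\psi_n(z')|\le2\sqrt\delta$.

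Otherwise both points are within $2\sqrt\delta$ of some $p\in\partial U_n$. Since $|p|\ge r_0$, they have logarithms $\Phi_n(w),\Phi_n(w')$ within $4\sqrt\delta/r_0$ of a logarithm of $p$. Apply Proposition 3.1 with the largest $j$ such that $c^j>4\sqrt\delta/r_0$. This gives $|w-w'|\le C\delta^\alpha$ with uniform constants. Both claims follow, because $\psi_n(z)=e^w$ and $\Lambda_n(z)=\Phi_n(w)-w$. ∎

We keep the name $\psi_n$ for the continuous extension $\overline{U_n}\to\overline{\mathbb D}$. It maps $\partial U_n$ onto $\partial\mathbb D$, and
$$\psi_n^{-1}(\zeta)=X_n(\zeta)\qquad(|\zeta|=1).$$
So the impressions are pairwise disjoint. All point preimages of this map between compact spaces are connected, and hence so are the preimages of connected sets. In particular, $X_n(I):=\psi_n^{-1}(I)$ is a continuum for every closed arc $I\subset\partial\mathbb D$.

The next statement completes the proof of Theorem 1.1.

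**Corollary 3.3 (No Lakes of Wada).**
*The boundary of each bounded component of $\mathbb C\setminus\overline{U_n}$ lies in a single impression. Thus at most one domain disjoint from $U_n$ has the same boundary as $U_n$.*

*Proof.* Let $a$ lie in a bounded component $W$, and suppose that no impression separates $a$ from $\infty$. By Fact A.3, $z-a$ has a continuous logarithm on each point preimage of $\psi_n$, and hence on a neighborhood of it. So we can cover $\overline{\mathbb D}$ by convex relatively open sets $O_i$ such that $z-a$ has a continuous logarithm on each $\psi_n^{-1}(O_i)$.

The sets $\psi_n^{-1}(O_i\cap O_k)$ are connected, so the logarithms differ there by constants in $2\pi i\mathbb Z$. Since $\overline{\mathbb D}$ is simply connected, they can be adjusted to form a logarithm on $\overline{U_n}$. This contradicts Fact A.3.

Hence $a$ lies in a bounded component $W'$ of $\mathbb C\setminus X_n(\zeta)$ for some $\zeta$. On $X_n(\zeta)$, the function $\Lambda_n+\log\zeta$ is a continuous logarithm of $z$. So $0$, and with it all of $U_n$, lies in the unbounded component of $\mathbb C\setminus X_n(\zeta)$. Thus $W'$ misses $\overline{U_n}$, which gives $W=W'$ and $\partial W\subset X_n(\zeta)$.

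Finally, a domain disjoint from $U_n$ with boundary $\partial U_n$ is a component of $\mathbb C\setminus\overline{U_n}$, so it must be the unbounded one. ∎

## 4. Most Impressions are Points

The Hölder estimate lets us enclose pieces of the boundary in simply connected domains of controlled thickness. The *filling* of a bounded domain is its union with the interiors of all Jordan curves it contains. Equivalently, it is the complement of the unbounded complementary component. It is a simply connected domain.

**Lemma 4.1 (Disjoint Neighborhoods).**
*There is a uniform $0<c_1<1$ with the following property. Divide $\partial\mathbb D$ into $q\ge4$ equal closed arcs $I_i$, and put $\eta=c_1q^{-1/\alpha}$. Let $W_i$ be the filling of the $\eta$-neighborhood of $X_n(I_i)$. If $I_i\cap I_k=\emptyset$, then $W_i\cap W_k=\emptyset$.*

*Proof.* Let $Y_i$ be the $\eta$-neighborhood of $X_n(I_i)$. On $X_n(I_i)$, the function $\Lambda_n+\log\psi_n$ is a continuous logarithm of $z$. For small $c_1$, Corollary 3.2 shows that its values at points within distance $2\eta$ differ by less than $1$. Its continuations to the disks of radius $\eta$ therefore agree on overlaps. So $z$ has a logarithm on $Y_i$, and $0\notin W_i$.

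The closed sector of $\overline{\mathbb D}$ over $I_k$ has distance at least $1/q$ from $I_i$. Its preimage under $\psi_n$ is a continuum containing $0$ and $X_n(I_k)$. For small $c_1$, the Hölder estimate keeps this continuum at distance greater than $2\eta$ from $X_n(I_i)$. Hence $Y_k$ is connected to $0$ in the complement of $Y_i$, and so $Y_k\cap W_i=\emptyset$.

By symmetry, $Y_i\cap W_k=\emptyset$. Two Jordan curves lying outside each other have disjoint interiors, so the fillings are disjoint. ∎

*Proof of Theorem 1.2.* We may take $n=0$. Fix $\varepsilon>0$. Let $N=jm$, $F=f_{0,N}$ and $B=B_{0,N}$. Apply Lemma 4.1 at time $N$ with
$$q=\lceil(5/4)^{\alpha j/8}\rceil,\qquad j\text{ large}.$$
We shall cover
$$Z_\varepsilon=\{\zeta:\operatorname{diam}X_0(\zeta)\ge\varepsilon\}$$
by components $J$ of the sets $B^{-1}(I_i)$. There are at most $qd^N$ such arcs. By Lemma 2.1, each has length at most $(4/5)^j2\pi/q$.

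Call $I_i$ *bad* if $W_i$ contains a critical value of $F$. The polynomial $F$ has at most $dN$ critical values, so by Lemma 4.1 at most $2dN$ arcs are bad. Since $B(0)=0$, the map $B$ preserves Lebesgue measure on the circle. The preimages of the bad arcs thus have total length at most $4\pi dN/q$.

Suppose $I_i$ is not bad. Then all inverse branches $h$ of $F$ are defined on $W_i$, and their images are disjoint subsets of $D(0,R_0+1)$. If $J$ is a component of $B^{-1}(I_i)$, then $F(X_0(J))=X_N(I_i)$. This follows from $F\circ\varphi_0=\varphi_N\circ B$, since $B$ is locally conformal along the circle. By connectedness,
$$X_0(J)=h(X_N(I_i))$$
for some branch $h$, and different arcs $J$ give different branches.

Cover $X_N(I_i)$ by $O(\eta^{-2})$ disks of radius $\eta/2$ centered on it. By the mean value inequality for $|h'|^2$, the image of each disk has diameter $O(\sqrt{\operatorname{area}h(W_i)})$. Since $X_N(I_i)$ is connected,
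$$\operatorname{diam}X_0(J)=O\big(\eta^{-2}\sqrt{\operatorname{area}h(W_i)}\big).$$
So for each such $i$, at most $O(\varepsilon^{-2}\eta^{-4})$ arcs $J$ meet $Z_\varepsilon$.

Altogether, $Z_\varepsilon$ is covered by at most $qd^N\le(2d^m)^j$ arcs of total length
$$O\big(N/q+\varepsilon^{-2}q^{4/\alpha}(4/5)^j\big)\le C(\varepsilon)\,\theta^j,\qquad\theta:=(4/5)^{\alpha/10}.$$
Choose $s<1$ with $(2d^m)^{1-s}\theta^s<1$. By Hölder's inequality, these arcs satisfy
$$\sum|J|^s\le(2d^m)^{j(1-s)}\big(C(\varepsilon)\theta^j\big)^s\longrightarrow0 .$$
Hence $\dim Z_\varepsilon\le s$ for every $\varepsilon$, which proves the first claim.

If $X_0(\zeta)=\{z\}$, consider closed arcs $I$ centered at $\zeta$. The continua $X_0(I)$ are neighborhoods of $z$ in $\partial U_0$, and they shrink to $z$ as $I$ shrinks to $\zeta$. So $\partial U_0$ is locally connected at $z$. ∎

*Remark.* The last step is an instance of the principle that trivial fibers give local connectivity; see Schleicher [Sc, Section 2].

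## 5. A Basin which is not Locally Connected

Let $f(z)=2z^2-z^3$. It has a superattracting fixed point at $0$ and a parabolic fixed point at $1$:
$$f(1+u)=1+u-u^2-u^3 .$$
The interval $[0,1)$ lies in the basin of $0$. We shall move the end of this access to the boundary back and forth by a definite amount, using perturbations that are rarer and smaller each time.

The critical values of $f$ are real, and $\operatorname{Im}f(x+iy)=y(4x-3x^2+y^2)$. So $f$ maps
$$\Omega=\{x+iy: y>0,\ y^2>3x^2-4x\}$$
conformally onto the upper half-plane $\mathbb H$. Let $g:\mathbb H\to\Omega$ be the inverse. It extends continuously to $\overline{\mathbb H}$, fixes $0$ and $1$, and agrees near $1$ with the local inverse of $f$. Note that
$$\Omega\subset\Sigma:=\{0<\arg z<2\pi/3\}.$$

Call $a$ *admissible* if $|a-1|\le1/10$ and $\operatorname{Im}a\ge0$. Then $g_a(z)=g(az)$ is an inverse branch of $f/a$. It maps $\Sigma$ into itself and is continuous on $\overline\Sigma$. For an admissible sequence $(a_n)$, the map
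$$G_n=g_{a_0}\circ\dots\circ g_{a_{n-1}}:\Sigma\to\Sigma$$
is an inverse branch of $f_{0,n}$; we put $G_0=\mathrm{id}$.

Let $\Sigma_0=\Sigma\cap D(0,1/4)$. Fix $x_0\in\Sigma_0$ so close to $0$ that the points $g_a(x_0)$, with $a$ admissible, form a compact subset of $\Sigma_0$.

**Lemma 5.1 (Convergence to a Prime End).**
*For every admissible sequence, the points $z_n=G_n(x_0)$ lie in $U_0$, and $\psi_0(z_n)$ converges to a point of $\partial\mathbb D$.*

*Proof.* On $D(0,1/4)$ we have $|f_n(z)|\le\frac58|z|$, so this disk lies in every $U_n$. The connected set $G_n(\Sigma_0)$ consists of points attracted to $0$, and it accumulates at $0$. It therefore lies in $U_0$.

Since $z_{n+1}=G_n(g_{a_n}(x_0))$, the Schwarz–Pick lemma for $G_n:\Sigma_0\to U_0$ applies. It shows that consecutive points $\zeta_n=\psi_0(z_n)$ have bounded hyperbolic distance.

The map $B_{0,n}$ vanishes to order $2^n$ at $0$, so
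$$|\zeta_n|^{2^n}\ge|B_{0,n}(\zeta_n)|=|\psi_n(x_0)|\ge|x_0|/R_0 .$$
Thus $1-|\zeta_n|=O(2^{-n})$, and consequently $|\zeta_{n+1}-\zeta_n|=O(2^{-n})$. ∎

By Fact A.4, it remains to choose $(a_n)$ so that $(z_n)$ diverges. For $\delta>0$ let
$$A(\delta)=\{1+u:0<|u|<\delta,\ |\arg u-\pi/2|<\pi/4\}.$$
By Fact A.5, for every $\varepsilon>0$ there is a $\delta(\varepsilon)>0$ such that the $f$-orbit and the $g$-orbit of each point of $A(\delta(\varepsilon))$ stay in $D(1,\varepsilon)\cap\Omega$ and converge to $1$. For such a point $t$, we have $g^k(f^k(t))=t$ for all $k$. By Montel's theorem and the identity theorem, $g^k\to1$ on all of $\mathbb H$.

*Proof of Theorem 1.3.* We choose points $t_1,t_2,\dots$ and times $0=n_0<n_1<\dots$, and write $m_k=n_k-n_{k-1}$. We set $a_n=1$ except for
$$a_{n_k-1}=b_k:=f^{m_k}(t_k)\qquad(k\ge1).$$
Then
$$G_{n_k}(z)=G_{n_{k-1}}\big(g^{m_k}(b_kz)\big).\tag{5.1}$$
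Each $t_k$ will lie in some $A(\delta(\varepsilon))$, so $g^{m_k}(b_k)=t_k$. The endpoints $e_k:=G_{n_k}(1)$ therefore satisfy
$$e_0=1,\qquad e_k=G_{n_{k-1}}(t_k).\tag{5.2}$$

Start with any $t_1\in A(\delta(1))$, and put $\ell=|t_1-1|>0$. Suppose that $t_k$ and $G_{n_{k-1}}$ have been chosen. By continuity, there is an $\varepsilon_k>0$ with
$$|G_{n_{k-1}}(z)-e_{k-1}|<2^{-k}\ell/10\qquad\text{for }z\in\Sigma\cap D(1,\varepsilon_k).\tag{5.3}$$
First choose any $t_{k+1}\in A(\delta(\varepsilon_k))$. Then choose $m_k\ge1$ so large that

1. $|b_k-1|\le2^{-k}/10$;
2. $b_kt_{k+1}\in A(\delta(\varepsilon_k))$;
3. $g^{m_k-1}(x_0)\in D(1,\varepsilon_k)$.

This is possible because $f^j(t_k)\to1$ and $g^j(x_0)\to1$ as $j\to\infty$. Since $b_k\in\mathbb H$, the resulting sequence is admissible, and $\sum|a_n-1|\le1/10$.

By (5.1) and (5.2),
$$e_{k+1}=G_{n_{k-1}}\big(g^{m_k}(b_kt_{k+1})\big).$$
By condition 2, the point $g^{m_k}(b_kt_{k+1})$ lies in $D(1,\varepsilon_k)$. So (5.3) gives $|e_{k+1}-e_{k-1}|<2^{-k}\ell/10$. Hence $e_k$ is within $\ell/10$ of $e_0=1$ for even $k$, and within $\ell/10$ of $e_1=t_1$ for odd $k$.

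Finally, by condition 3 and (5.3), the point
$$z_{n_k-1}=G_{n_{k-1}}\big(g^{m_k-1}(x_0)\big)$$
is within $\ell/10$ of $e_{k-1}$. So $(z_n)$ comes within $\ell/5$ of each of the points $1$ and $t_1$ infinitely often, and it diverges. By Lemma 5.1, $\varphi_0$ has no continuous extension to $\overline{\mathbb D}$. Therefore $\partial U_0$ is not locally connected. ∎

## A. Classical Facts

Proofs of the first and fourth statements can be found in [Po1, Po2], of the third in [Wh], and of the fifth in [Mi]. The second is elementary hyperbolic geometry.

**Fact A.1 (Koebe and Grunsky).**
*If $\varphi$ is univalent on $\mathbb D$ with $\varphi(0)=0$ and $\varphi'(0)>0$, then*
$$\operatorname{dist}\big(\varphi(\zeta),\partial\varphi(\mathbb D)\big)\ge\varphi'(0)(1-|\zeta|)^2/16,\tag{A.1}$$
$$\Big|\arg\frac{\varphi(\zeta)}{\zeta}\Big|\le\log\frac{1+|\zeta|}{1-|\zeta|},\tag{A.2}$$
*where the argument is the continuous branch vanishing at $0$.*

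**Fact A.2 (Geodesics Seen from the Origin).**
*Along an oriented hyperbolic geodesic segment in $\mathbb D\setminus\{0\}$, the increment of $\arg\zeta$ has modulus less than $\pi$. It is non-negative if $0$ lies to the left of the geodesic. If the segment lies in $\{|\zeta|\ge1-\delta\}$, the increment is $O(\delta)$ with an absolute constant.*

**Fact A.3 (Borsuk and Eilenberg).**
*Let $X\subset\mathbb C$ be compact and $a\notin X$. Then $z-a$ has a continuous logarithm on $X$ if and only if $a$ lies in the unbounded component of $\mathbb C\setminus X$.*

**Fact A.4 (Carathéodory).**
*A conformal map from $\mathbb D$ onto a bounded domain extends continuously to $\overline{\mathbb D}$ if and only if the boundary of the domain is locally connected.*

**Fact A.5 (Leau and Fatou).**
*For a germ $u\mapsto u-u^2+O(u^3)$, every neighborhood of $0$ contains an attracting and a repelling petal, both of which contain all sufficiently small $u\neq0$ with $|\arg u-\pi/2|<\pi/4$. The attracting petal is invariant under the germ, the repelling petal is invariant under its inverse, and the respective orbits converge to $0$.*

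## B. References

[ABDPR] M. Astorg, X. Buff, R. Dujardin, H. Peters, J. Raissy, *A two-dimensional polynomial mapping with a wandering Fatou component*, Ann. of Math. 184 (2016).

[Br] R. Brück, *Geometric properties of Julia sets of the composition of polynomials of the form $z^2+c_n$*, Pacific J. Math. 198 (2001).

[CMMR] C. Curry, J. Mayer, J. Meddaugh, J. Rogers, *Any counterexample to Makienko's conjecture is an indecomposable continuum*, arXiv:0805.3323.

[Du] D. Du, *A bounded Fatou component with non-locally connected boundary for a regular polynomial endomorphism of $\mathbb C^2$*, arXiv:2612.38229.

[FS] J. E. Fornæss, N. Sibony, *Random iterations of rational functions*, Ergodic Theory Dynam. Systems 11 (1991).

[Ly] M. Lyubich, *Entropy properties of rational endomorphisms of the Riemann sphere*, Ergodic Theory Dynam. Systems 3 (1983).

[Mi] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

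[MRW] D. Martí-Pete, L. Rempe, J. Waterman, *Eremenko's conjecture, wandering Lakes of Wada, and maverick points*, J. Amer. Math. Soc. (2025).

[Po1] Ch. Pommerenke, *Univalent Functions*, Vandenhoeck & Ruprecht, 1975.

[Po2] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[RY] P. Roesch, Y. Yin, *Bounded critical Fatou components are Jordan domains for polynomials*, Sci. China Math. 65 (2022).

[Sc] D. Schleicher, *On fibers and local connectivity of compact sets in $\mathbb C$*, Stony Brook IMS Preprint 1998/12.

[So] D. E. K. Sørensen, *Describing quadratic Cremer point polynomials by parabolic perturbations*, Ergodic Theory Dynam. Systems 18 (1998).

[Su] H. Sumi, *Dynamics of postcritically bounded polynomial semigroups III: classification of semi-hyperbolic semigroups and random Julia sets which are Jordan curves but not quasicircles*, Ergodic Theory Dynam. Systems 30 (2010).
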